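\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\Oex{\Omega_{\rm ex}}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cZ{\mathcal Z}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title{Body resonances at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each eigenvalue $\lambda_j$ of the Newton potential operator of
$\Omega\subset\RE^3$ is known to generate, as $\ve\searrow0$, a resonance
$\kappa_j(\ve)$ of
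$-(\ve^2\chi_{\ve\Omega}+\chi_{(\ve\Omega)^c})\Delta$ close to
$k_j=\lambda_j^{-1/2}$. We make this correspondence uniform in $j$, with no
assumption on spectral gaps. For a Lipschitz body we prove the optimal bound
$|\kappa_j(\ve)-k_j|\le C\ve$, and a first-order expansion with a uniform
remainder, up to frequencies of order $1/\ve$. For a smooth non-trapping body,
and for every $\ve$ below a single threshold, we pair all the resonances in the
half-plane $\Im\kappa\ge-c/\ve$ with the numbers $\pm k_j$, and we deduce a
Weyl law with remainder $O(r^2)$, uniformly in $\ve$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RE^3$ be open and bounded, let $0<\ve<1$ and put
$\Omega_\ve:=\ve\Omega$. The operator
\[
H(\ve):=-(\ve^2\chi_{\Omega_\ve}+\chi_{\Omega_\ve^c})\Delta,
\qquad \operatorname{dom}H(\ve)=H^2(\RE^3),
\]
governs sound waves that meet an inclusion of size $\ve$ inside which the speed
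is $\ve$. Mantile and Posilicano \cite{MP} showed that its resonances are the
squares of the points $\kappa$ at which
\[
M_\kappa(\ve):=1-(1-\ve^2)\kappa^2N_{\ve\kappa},\qquad
N_zu(x):=\int_\Omega\frac{e^{iz|x-y|}}{4\pi|x-y|}\,u(y)\,dy,
\]
fails to be invertible in $L^2(\Omega)$. Here we call $\kappa$ itself a
resonance, and we count it with its multiplicity as a characteristic value of
$\kappa\mapsto M_\kappa(\ve)$ in the sense of \cite{GS}. The resonances lie in
the open lower half-plane and are symmetric under $\kappa\mapsto-\bar\kappa$.

The main result of \cite{MP} concerns one fixed eigenvalue $\lambda$ of the
Newton potential operator $N_0$. If its multiplicity is $m$, then for small
$\ve$ there are $m$ resonances near $\lambda^{-1/2}$, analytic in $\ve$, and
\begin{equation}\label{MPexp}
\kappa^2=\frac1\lambda-i\ve\,\frac{|\langle1,e\rangle|^2}{4\pi\lambda^{5/2}}
+O(\ve^2),
\end{equation}
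with $e$ running through a suitable orthonormal basis of the eigenspace. The
threshold for $\ve$ and the remainder both depend on $\lambda$. The
quantitative localization in \cite[Theorem 3.4]{MP} reaches the frequency $k$
only if $\ve k^5$ is small compared with all the gaps of $\sigma(N_0^{-1})$
below $k^2$. For a given inclusion, therefore, these results describe finitely
many resonances, all of modulus $O(\ve^{-1/5})$.

The obstruction is that the numbers $\lambda^{-1/2}$ have mean spacing of order
$k^{-2}$ near $k$. This soon becomes smaller than the perturbation, which is not
self-adjoint and depends nonlinearly on $\kappa$. Our purpose is to describe
the resonances beyond that point and, for non-trapping bodies, at all
frequencies.

\subsection{Notation}\hfill\smallskip

\noindent$\bullet$ $\Gamma:=\partial\Omega$ and
$\Oex:=\RE^3\setminus\overline\Omega$; $\nu$ is the outer unit normal and
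$\gamma:H^1(\Omega)\to L^2(\Gamma)$ is the trace. The set $\Omega$ need not be
connected.

\noindent$\bullet$ $K_\Omega:=+\infty$ if $\Oex$ is connected. Otherwise
$K_\Omega^2$ is the lowest Dirichlet eigenvalue of the bounded components of
$\Oex$.

\noindent$\bullet$ $\lambda_1\ge\lambda_2\ge\dots>0$ are the eigenvalues of
$N_0$, with orthonormal eigenvectors $e_j$. We put $k_j:=\lambda_j^{-1/2}$,
$k_{-j}:=-k_j$ and $\Sigma:=\{k_j:j\ne0\}$.

\noindent$\bullet$ $\Lambda_z$ is the outgoing Dirichlet-to-Neumann map of
$\Delta+z^2$ in $\Oex$, taken with the normal $-\nu$.

\noindent$\bullet$ $\|\cdot\|$ is an $L^2$ norm or an operator norm. For an
operator $B$, $s_n(B)$ are the singular values, $\|B\|_p$ is the Schatten norm,
$\Re B:=(B+B^*)/2$ and $\Im B:=(B-B^*)/2i$.

\noindent$\bullet$ $C$, and the constants in $O(\cdot)$, may change from line
to line. From now on they never depend on $\ve$, $j$ or the frequency.

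\subsection{Results}\hfill\smallskip

Given $c>0$, let $\kappa_1(\ve),\kappa_2(\ve),\dots$ be the list of \emph{all}
the resonances in the quadrant
\begin{equation}\label{quad}
\Re\kappa\ge0,\qquad\Im\kappa\ge-c/\ve,
\end{equation}
repeated according to multiplicity and ordered by nondecreasing real part.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz open set and let $0<K<K_\Omega$. There are
$c,C,\ve_0>0$ such that, for $0<\ve<\ve_0$ and every $j\geq1$ with
$\ve k_j\le K$, the resonance $\kappa_j(\ve)$ exists and
\[
|\kappa_j(\ve)-k_j|\le C\ve .
\]
\end{theorem}

This covers a number of resonances of order $\ve^{-3}$. It reaches past the
subwavelength regime, which is $\ve k_j\ll1$. In the same range
\eqref{MPexp} takes the following uniform form.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $k\in\Sigma$ with $0<\ve k\le K$. Let
$P$ be the orthogonal projection onto $\ker(N_0-k^{-2})$, let $m$ be its rank,
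and put $\delta:=\min\{1,\dist(k,\Sigma\setminus\{k\})\}$. Then
$k^4\|P1\|^2\le C$. Among the $m$ resonances $\kappa_j(\ve)$ with $k_j=k$, one
equals
\begin{equation}\label{exp1}
k-i\ve\,\frac{k^4\|P1\|^2}{8\pi}+O\big(\ve^2(k+\delta^{-1})\big),
\end{equation}
and the others equal $k+O(\ve^2(k+\delta^{-1}))$. If $m=1$, then moreover
\begin{equation}\label{exp2}
\kappa_j(\ve)=k+\frac{\langle\gamma e_j,(\Lambda_{\ve k}-\Lambda_0)\gamma
e_j\rangle}{2k}+O\big(\ve^2(\log(2+k)+\delta^{-1})\big).
\end{equation}
The constants depend only on $\Omega$ and $K$.
\end{theorem}

For fixed $k$, squaring gives back \eqref{MPexp}. It also shows that the basis
there must be chosen with at most one vector of nonzero mean.

To reach all frequencies we use the following condition.
\begin{itemize}
\item[(NT)] $\Gamma$ is $C^\infty$, $\Oex$ is connected, and the continued
Dirichlet resolvent $R_z=(-\Delta^D_{\Oex}-z^2)^{-1}$ has no poles in some
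strip $|\Im z|\le c_0$, where it satisfies
$\|\chi R_z\chi\|\le C_\chi(1+|z|)^{-1}$ for each $\chi\in C_c^\infty(\RE^3)$.
\end{itemize}
It holds for every smooth non-trapping obstacle, in particular for smooth
star-shaped ones; see \cite{MS}, \cite{Va} and \cite[Section 4.6]{DZ}.

\begin{theorem}\label{T3}
Assume {\rm(NT)}. There are $c,C,\ve_0>0$ such that, for $0<\ve<\ve_0$, the
sequence $\kappa_j(\ve)$ is infinite and has the following properties.
\begin{itemize}
\item[(i)] $\dist(\kappa_j(\ve),\Sigma)\le C\ve$ for all $j\geq1$. In
particular, there are no resonances in the strip
$-c/\ve\le\Im\kappa<-C\ve$.
\item[(ii)] For all $j\geq1$,
\[
|\kappa_j(\ve)-k_j|\le C\min\{1,\ \ve\log(2+\ve k_j)\}.
\]
\item[(iii)] For all $r,t\ge0$,
\[
\#\{j:\ r\le k_j\le r+1,\ |\kappa_j(\ve)-k_j|>t\ve\}\le Ce^{-t/C}(1+r)^2 .
\]
\item[(iv)] For all $r\ge1$,
\[
\Big|\#\{j:\Re\kappa_j(\ve)\le r\}-\frac{|\Omega|}{6\pi^2}\,r^3\Big|\le Cr^2 .
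\]
\end{itemize}
\end{theorem}

In Subsection \ref{sharp} we show that the orders $\ve$ and $1/\ve$ are
optimal. We also show that Theorem \ref{T1} is false for general bounded open
sets, although \eqref{MPexp} needs no regularity, and that Theorem \ref{T3}
requires a pole-free strip for the obstacle. One question is left open: we do
not know whether the logarithm in (ii) can be removed for every $j$. By (iii),
the bound $t\ve$ can fail only for a proportion $O(e^{-t/C})$ of the indices.

The proofs have two parts. In Section \ref{S2} we write the problem as a
perturbation of $N_0^{-1}$ carried by $\Gamma$, and we show that its size is
$O(\ve)$ whatever the frequency. In Section \ref{S3} we replace a perturbation
of this kind by a $\kappa$-independent one of norm $O(\ve)$, and then pair the
eigenvalues without using gaps. The replacement is in the spirit of the
factorization of operator functions \cite{Ma}, and it uses the averaging of
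nearby groups from \cite{BHR}. The pairing is a localized form of Kahan's
argument for nearly Hermitian matrices \cite{Ka}, for which a logarithmic loss
does occur in general. A classical result of the same family, for counting
functions, is the theorem of Markus and Matsaev (see \cite{Ma}).

Expansions near one fixed eigenvalue of $N_0$ go back to \cite{MMS} and
\cite{ADFMS}. Since \cite{MP} they have been extended to other scalings of the
speed and the density in \cite{MP2}; for a contrast in the density see also
\cite{LS}. These works keep the limiting frequency in a bounded set. The
opposite regime, with fixed contrast and frequency tending to infinity, has
been studied for smooth strictly convex bodies. Popov and Vodev \cite{PV} found
resonances tending rapidly to the real axis. Cardoso, Popov and Vodev
\cite{CPV} obtained resonance-free regions and Weyl asymptotics in a strip.
Galkowski \cite{Ga} bounded the imaginary parts by billiard averages. For such
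bodies his result gives a band of width $O(\ve)$, above a frequency threshold
that depends on $\ve$. The theorems above connect the two regimes, need no
convexity, and locate the real parts index by index.

\section{The boundary problem and its estimates}\label{S2}

Let $\cO$ be either $\Omega$ or $\Oex$, and let $\partial_n$ be the normal
derivative pointing out of $\cO$. For $\Im z>0$ let
$R_z:=(-\Delta^D_\cO-z^2)^{-1}$, let $\cP_zf\in H^1(\cO)$ be the solution of
$(\Delta+z^2)v=0$ with trace $f$, and let
$\Lambda^\cO_z:=\partial_n\cP_z$. Thus $\Lambda_z=\Lambda_z^{\Oex}$. These
families continue meromorphically to $\CO$, between compactly supported and
local spaces \cite[Chapter 4]{DZ}. For $\cO=\Oex$ they have no poles in
$(-K_\Omega,K_\Omega)$, by uniqueness for the exterior Dirichlet problem.

We treat two cases together. Case (L) is that of Theorem \ref{T1}; there we fix
$\theta>0$ with $K+4\theta<K_\Omega$ and put
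\[
\cZ:=\{z:|\Re z|\le K+3\theta,\ |\Im z|\le c\}.
\]
In case (NT) we put $\cZ:=\{z:|\Im z|\le c\}$, with $c<c_0$. In both cases
$c\le1$ is so small that the exterior resolvent is holomorphic near $\cZ$.
This is the constant $c$ in \eqref{quad}.

Define $L_z:H^1(\Omega)\to H^1(\Omega)^*$ by
\[
\langle v,L_zu\rangle:=\langle\nabla v,\nabla u\rangle-z^2\langle v,u\rangle
+\langle\gamma v,\Lambda_z\gamma u\rangle .
\]
Extending $u$ to $\Oex$ by $\cP_z\gamma u$, one sees that $L_z^{-1}=N_z$ for
$\Im z>0$. By continuation this holds wherever $\Lambda_z$ is holomorphic. In
particular $A:=N_0^{-1}$ is the operator of the form $L_0$. This form dominates
the Neumann form and agrees with the Dirichlet form on $H^1_0(\Omega)$. So
$n_0(r):=\#\{j\ge1:k_j\le r\}$ lies between the Dirichlet and the Neumann
counting functions. Hence $n_0(r)\le Cr^3$ and, for smooth $\Gamma$, the Weyl
law of \cite{Se,Ph} gives
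\begin{equation}\label{weyl}
n_0(r)=\frac{|\Omega|}{6\pi^2}\,r^3+O(r^2).
\end{equation}

Put
\begin{gather*}
b(z):=\frac{\Lambda_z-\Lambda_0}{z},\qquad
\beta(\kappa):=\ve\,b(\ve\kappa),\\
F(\kappa):=A-\kappa^2+\kappa\,\gamma^*\beta(\kappa)\gamma .
\end{gather*}
Then $M_\kappa(\ve)=N_{\ve\kappa}F(\kappa)$ on $H^1(\Omega)$. All Jordan chains
of $M_\kappa(\ve)$ lie in $H^1(\Omega)$, because $N_z$ maps into that space.
Therefore \emph{the resonances in $\ve^{-1}\cZ$ are the characteristic values
of $F$, with the same multiplicities}. We need bounds for $b$ and for
\[
Q(\kappa):=\kappa\,\gamma(A-\kappa^2)^{-1}\gamma^*
=\sum_{j\ge1}\frac{\kappa}{k_j^2-\kappa^2}\,
\langle\gamma e_j,\cdot\rangle\gamma e_j
\]
as operators in $L^2(\Gamma)$. For $I\subset\mathbb N$ we write $Q_I$ for the
sum restricted to $j\in I$.

\subsection{Traces of spectral clusters}\hfill\smallskip

The first estimate is an analogue of the Rellich-type bound for normal
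derivatives of Dirichlet clusters \cite{BH}.

\begin{lemma}\label{cluster}
If $\Gamma$ is Lipschitz, then $\|\gamma\,1_{[r,r+1]}(A^{1/2})\|\le C$ for all
$r\ge0$.
\end{lemma}

\begin{proof}
For $r\le1$ this is the trace theorem. Let $r\ge1$ and let $u$ be a unit vector
in the range of the projection. Let $U\in H^2_{loc}(\RE^3)$ be the Newton
potential of $\chi_\Omega Au$. Then $U=u$ in $\Omega$ and
$\|\nabla U\|^2_{L^2(\RE^3)}=\langle u,Au\rangle\le4r^2$. Choose a real field
$X\in C_c^\infty$ with $X\cdot\nu\ge1$ a.e.\ on $\Gamma$. Integration by parts
in $\RE^3$ gives
\[
2\Re\int_\Omega Au\;X\cdot\nabla\bar u
=-2\Re\int_{\RE^3}\Delta U\;X\cdot\nabla\bar U=O(r^2).
\]
Since $\|(A-r^2)u\|\le3r$, it follows that
$\int_\Omega X\cdot\nabla|u|^2=O(1)$. The divergence theorem now bounds
$\int_\Gamma X\cdot\nu\,|u|^2$.
\end{proof}

Grouping the $k_j$ into unit intervals, we get for any scalars $a_j$
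\begin{equation}\label{group}
\Big\|\sum_{j\geq1}a_j\langle\gamma e_j,\cdot\rangle\gamma e_j\Big\|
\le C\sum_{n\ge0}\ \max_{n\le k_j<n+1}|a_j| .
\end{equation}
For $k>0$ the quantity $|\kappa|/|k^2-\kappa^2|$ is at most
$1/\min_\pm|k\pm\kappa|$, and it is at most $2|\kappa|/k^2$ if $k\ge2|\kappa|$.
Hence
\begin{equation}\label{Qlog}
\|Q_I(\kappa)\|\le C\Big(\log(2+|\kappa|)
+\frac1{\dist(\kappa,\{\pm k_j:j\in I\})}\Big).
\end{equation}

\subsection{The Dirichlet-to-Neumann maps}\hfill\smallskip

Rellich's identity, which is valid in Lipschitz domains
\cite[Chapter 5]{Ne}, gives
\begin{equation}\label{necas}
\|\partial_nw\|^2\le C\|w\|_{H^1}\big(\|w\|_{H^1}+\|\Delta w\|\big)
\end{equation}
for $w\in H_0^1(\cO)$ with $\Delta w\in L^2(\cO)$. By Green's formula
$\cP_{i\tau}^*=-\partial_nR_{i\tau}$, and so
\begin{equation}\label{poisson}
\|\cP_{i\tau}\|_{L^2(\Gamma)\to L^2(\cO)}\le C\tau^{-1/2},\qquad\tau\ge1 .
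\end{equation}

Sharp bounds for $\Lambda_z$ from $H^1(\Gamma)$ to $L^2(\Gamma)$ are proved in
\cite{BSW}, and $\Lambda_z-\Lambda_0$ is studied for analytic $\Gamma$ in
\cite{BCM}. We need the following bound in $L^2(\Gamma)$.

\begin{lemma}\label{dtn}
Let $\Gamma$ be smooth. Suppose either that $\cO=\Omega$ and $|\Im z|=1$, or
that $\cO=\Oex$, {\rm(NT)} holds, $z\in\cZ$ and $|z|\ge1$. Then
$\|\Lambda_z^\cO-\Lambda_i^\cO\|\le C|z|$.
\end{lemma}

\begin{proof}
Put $\tau:=|z|$. In both cases $\|\chi R_z\chi\|\le C_\chi/\tau$. Fix a collar
$\{\dist(\cdot,\Gamma)<t_0\}$ in $\cO$ on which normal coordinates are defined,
and put $t:=\min\{\dist(\cdot,\Gamma),t_0\}$, $q:=1+\tau t$ and
$\|w\|_{(\tau)}:=\|\nabla w\|+\tau\|w\|$.

\emph{Step 1.} Let $w\in H^2\cap H_0^1(\cO)$ be supported in the collar, and
let $(-\Delta-z^2)w=f_1+f_2$. We claim that
\begin{equation}\label{layer}
\|\partial_nw\|+\tau^{3/2}\|q^{-2}w\|
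\le C\big(\tau^{-1/2}\|qf_1\|+\|f_2\|+\|w\|_{(\tau)}\big).
\end{equation}
Conjugation by the square root of the Jacobian turns $-\Delta$ into
$-\partial_t^2+\mathcal A(t)$, where $\mathcal A(t)$ is a smooth family of
symmetric second-order operators in $L^2(\Gamma)$. It is enough to prove
\eqref{layer} in this representation. Let $\psi:=2-1/q$, so that $\psi(0)=1$,
$\psi'=\tau q^{-2}$ and $\psi'''=6\tau^3q^{-4}$. Pairing the equation with
$w_\psi:=2\psi w'+\psi'w$ and taking real parts, we get
\begin{multline*}
\|w'(0)\|^2+2\tau\|q^{-1}w'\|^2-3\tau^3\|q^{-2}w\|^2\\
=\Re\langle w_\psi,f_1+f_2+i\Im(z^2)w\rangle
+\int\psi\,\langle w,\mathcal A'w\rangle\,dt .
\end{multline*}
The identity $3\tau\int q^{-4}|w|^2dt=\int q^{-3}(|w|^2)'dt$ gives
$\tau\|q^{-2}w\|\le\frac23\|q^{-1}w'\|$. So the left side is at least
$\|w'(0)\|^2+\frac23\tau\|q^{-1}w'\|^2$. Since $|\Im(z^2)|\le2\tau$, the right
side is at most
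\[
5\|q^{-1}w'\|\,\|qf_1\|+C\big(\|f_2\|^2+\|w\|_{(\tau)}^2\big).
\]
This proves \eqref{layer}.

\emph{Step 2.} Let $\eta$ be a cutoff supported in the collar and equal to $1$
near $\Gamma$. Let $\chi$ be a cutoff equal to $1$ on the collar and supported
in a ball $B$. If $f$ is supported in $B$ and $u=R_zf$, then testing with
$\chi^2u$ gives
\begin{equation}\label{cacc}
\|\chi u\|_{(\tau)}^2\le C\big(\tau^2\|u\|^2_{L^2(B\cap\cO)}
+|\langle\chi^2u,f\rangle|\big).
\end{equation}
Thus $\|\chi u\|_{(\tau)}\le C\|f\|$, and \eqref{layer} with $w=\eta u$ and
$f_1=0$ yields
\begin{equation}\label{s2a}
\|\partial_nR_zf\|+\tau^{3/2}\|q^{-2}\eta R_zf\|\le C\|f\| .
\end{equation}
Now let $u=R_z\eta f$. Since $R_z$ equals its transpose, \eqref{s2a} gives
$\|u\|_{L^2(B\cap\cO)}\le C\tau^{-3/2}\|q^2f\|$. By Hardy's inequality,
\[
|\langle u,\eta f\rangle|\le\|\eta u/t\|\,\|tf\|
\le C\tau^{-1}\|\chi u\|_{(\tau)}\|qf\|.
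\]
So \eqref{cacc} gives $\|\chi u\|_{(\tau)}\le C\tau^{-1/2}\|q^2f\|$. Applying
\eqref{layer} with $w=\eta u$, $f_1=\eta^2f$ and $f_2=-[\Delta,\eta]u$, we
obtain
\begin{equation}\label{s2b}
\|\partial_nR_z\eta f\|\le C\tau^{-1/2}\|q^2f\| .
\end{equation}

\emph{Step 3.} Let $\varphi\in C^\infty(\Gamma)$ and $v:=\cP_{i\tau}\varphi$.
For $\omega=t$ and $\omega=t^2$ one has
$\|\nabla(\omega v)\|^2+\tau^2\|\omega v\|^2=\|v\nabla\omega\|^2$. With
\eqref{poisson}, this gives
\[
\|q^2v\|+\|[\Delta,\eta]v\|\le C\|v\|\le C\tau^{-1/2}\|\varphi\| .
\]
Since $\cP_z\varphi=\eta v+R_z\big((z^2+\tau^2)\eta v+[\Delta,\eta]v\big)$,
the bounds \eqref{s2a} and \eqref{s2b} give
$\|\Lambda^\cO_z-\Lambda^\cO_{i\tau}\|\le C\tau$. Finally, Green's formula
gives
$\Lambda^\cO_{i\tau}-\Lambda^\cO_i=\int_1^\tau2s\,\cP_{is}^*\cP_{is}\,ds$,
which is $O(\tau)$ by \eqref{poisson}.
\end{proof}

\begin{lemma}\label{blemma}
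In both cases {\rm(L)} and {\rm(NT)}, $b$ is holomorphic near $\cZ$ with values
in the bounded operators in $L^2(\Gamma)$. There are orthogonal projections
$\Pi_n$ of rank at most $n$ such that, with $\alpha=1/96$,
\[
\|b(z)\|\le C,\qquad\|(1-\Pi_n)b(z)\|\le C(1+|z|)^{1/4}n^{-\alpha},
\qquad z\in\cZ,\ n\ge1 .
\]
\end{lemma}

\begin{proof}
Take $\cO=\Oex$ and $\chi\in C_c^\infty$ equal to $1$ near $\overline\Omega$.
Put $E:=\chi\cP_i$ and $E':=[\Delta,\chi]\cP_i$. Then
\begin{equation}\label{diff}
\Lambda_z-\Lambda_i=\partial_nR_z\big((1+z^2)E+E'\big).
\end{equation}
By \eqref{necas}, $\partial_nR_z$ is holomorphic as a map from
$L^2(\cO\cap\operatorname{supp}\chi)$ to $L^2(\Gamma)$, and its norm is
$O(1+|z|)$ on $\cZ$. So $b$ is holomorphic. It is bounded on $\cZ$ by
compactness in case (L), and by Lemma \ref{dtn} in case (NT).

By interior regularity $E'$ maps $L^2(\Gamma)$ into $H^1$, so
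$s_n(E')\le Cn^{-1/3}$. From
$\cP_i=\cP_{i\tau}+(\tau^2-1)R_i\cP_{i\tau}$ and \eqref{poisson} we get
$s_n(E)\le C(\tau^{-1/2}+\tau^{3/2}n^{-1/3})$, which is $O(n^{-1/12})$ for
$\tau=n^{1/6}$. Choose $\Pi_n$ so that $E(1-\Pi_n)$ and $E'(1-\Pi_n)$ are
$O(n^{-1/12})$. By \eqref{diff}, and by the maximum principle near $z=0$,
\[
\|b(z)(1-\Pi_n)\|\le C(1+|z|)^2n^{-1/12}.
\]
Since $b(z)^*=-b(-\bar z)$, the same bound holds for $(1-\Pi_n)b(z)$. Combine
it with $\|b(z)\|\le C$, using $\min\{1,x\}\le x^{1/8}$.
\end{proof}

For smooth boundaries the logarithm in \eqref{Qlog} can be removed from the
full sum.

\begin{lemma}\label{Qlemma}
If $\Gamma$ is smooth, then
$\|Q(\kappa)\|\le C(1+\dist(\kappa,\Sigma)^{-1})$ for all $\kappa\notin\Sigma$.
\end{lemma}

\begin{proof}
First let $\kappa=r+i$ with $|r|\ge2$. For $f\in C^\infty(\Gamma)$ put
$u:=(A-\kappa^2)^{-1}\gamma^*f$ and $\varphi:=\gamma u$. Then
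$(\Delta+\kappa^2)u=0$ in $\Omega$ and
$(\Lambda^\Omega_\kappa+\Lambda_0)\varphi=f$. The maps $\Lambda_\kappa^\Omega$,
$\Lambda_i^\Omega$ and $\Lambda_0$ are pseudodifferential with the same
principal symbol $|\xi|$. So $\varphi$ is smooth and
$\Lambda_i^\Omega-\Lambda_0$ is bounded. Lemma \ref{dtn} then gives
\[
2\|\Lambda_0\varphi\|\le\|f\|+C|r|\,\|\varphi\| .
\]
The imaginary and real parts of
$\langle u,Au\rangle-\kappa^2\|u\|^2=\langle\varphi,f\rangle$ give
\[
\mathsf E:=\langle u,Au\rangle+r^2\|u\|^2\le C|r|\,\|\varphi\|\,\|f\| .
\]
Extend $u$ to $\Oex$ by $\cP_0\varphi$, so that
$\langle u,Au\rangle=\|\nabla u\|_{L^2(\RE^3)}^2$. Rellich's identities in
$\Omega$ and in $\Oex$, for a compactly supported field equal to $\nu$ on
$\Gamma$, read
\begin{align*}
\|f-\Lambda_0\varphi\|^2-\|\nabla_\Gamma\varphi\|^2+(r^2-1)\|\varphi\|^2
&=O(\mathsf E),\\
\|\Lambda_0\varphi\|^2-\|\nabla_\Gamma\varphi\|^2&=O(\mathsf E).
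\end{align*}
Subtracting them,
\[
(r^2-1)\|\varphi\|^2\le2\|f\|\,\|\Lambda_0\varphi\|+C\mathsf E
\le\|f\|^2+C|r|\,\|\varphi\|\,\|f\| .
\]
Hence $|r|\,\|\varphi\|\le C\|f\|$, and $Q$ is bounded on the line
$\Im\kappa=1$. By \eqref{Qlog}, the Phragm\'en--Lindel\"of principle and
$Q(\bar\kappa)=Q(\kappa)^*$, it is bounded for $|\Im\kappa|\ge1$.

If $|\Im\kappa|<1$ and $r=\Re\kappa$, apply \eqref{group} to
$Q(\kappa)-Q(r+i)$. By
\begin{equation}\label{pf}
\frac{2\kappa}{k^2-\kappa^2}=\frac1{k-\kappa}+\frac1{-k-\kappa},
\end{equation}
its coefficients are bounded by
$\sum_\pm|{\pm k_j}-\kappa|^{-1}|{\pm k_j}-r-i|^{-1}$, and the claim follows.
\end{proof}

\begin{corollary}\label{local}
In both cases, for small $\ve$, every resonance $\kappa\in\ve^{-1}\cZ$
satisfies $\dist(\kappa,\Sigma)\le C\ve$.
\end{corollary}

\begin{proof}
$F(\kappa)$ is invertible if $\kappa\notin\Sigma$ and
$\|\beta(\kappa)Q(\kappa)\|<1$, and $\|\beta\|\le C\ve$. In case (NT) use Lemma
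\ref{Qlemma}. In case (L) use \eqref{Qlog} and $\ve\log(1/\ve)\to0$.
\end{proof}

\section{Linearization and pairing without gaps}\label{S3}

This section is abstract. Let $D$ be a self-adjoint operator in a Hilbert space
$\cH$ of finite dimension $N$, with eigenvalues $d_1\le\dots\le d_N$. Let $G$
map $\cH$ into a Hilbert space $\mathcal Y$. Let $\beta$ be holomorphic near
the strip $S:=\{|\Im\kappa|\le1\}$, with values in the bounded operators in
$\mathcal Y$, and put
\[
\cF(\kappa):=D-\kappa+G^*\beta(\kappa)G .
\]
We assume that, for some $a\ge1$ and $\alpha\in(0,1]$:
\begin{itemize}
\item[(H1)] $\|G\,1_{[r,r+1]}(D)\|\le a$ for all $r\in\RE$;
\item[(H2)] $\|\beta\|\le a\ve$ on $S$, and
$a\ve\|G(D-\kappa)^{-1}G^*\|\le\frac14$ on $\partial S$;
\item[(H3)] for each $n\geq1$ there is an orthogonal projection $\Pi_n$ of rank
at most $n$ with
$\|(1-\Pi_n)\beta(\kappa)\|\le a\ve(1+\ve|\kappa|)^{1/4}n^{-\alpha}$ on $S$.
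\end{itemize}
Throughout the section $\ve$ is small. Its threshold and all constants depend
only on $a$ and $\alpha$, and not on $N$.

\begin{lemma}\label{linear}
The function $\det\cF$ has exactly $N$ zeros in $S$. With their multiplicities,
they are the eigenvalues of an operator $T=D+V$ with $\|V\|\le C\ve$. Moreover,
for $\zeta=r\pm is$ with $r\in\RE$ and $s\ge2$,
\begin{equation}\label{sing}
s_n\big(V(T-\zeta)^{-1}\big)\le C\ve(1+\ve|r|)^{1/4}n^{-\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{\partial}$ for the $L^2$ norm on $\partial S$. If $Z$ has its
spectrum in the interior of $S$ and $X:\cH\to\mathcal Y$, Plancherel's theorem
gives
\begin{equation}\label{planch}
\|X(\kappa-Z)^{-1}\psi\|_\partial^2
=2\pi\int_\RE e^{-2|t|}\|Xe^{-itZ}\psi\|^2dt .
\end{equation}
For $X=G$ and $Z=D$ the right side also equals
$\int_\RE\|2G(1+(D-x)^2)^{-1}\psi\|^2dx$. Splitting $\psi$ into unit spectral
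intervals, and using (H1) and Young's inequality, we bound this by
$C\|\psi\|^2$. Together with the dual estimate, we have for $0\le\sigma\le1$
\begin{equation}\label{smooth}
\begin{gathered}
\|G(\kappa-D)^{-1}\psi\|_\partial\le C\|\psi\|,\\
\Big\|\int_0^\sigma e^{itD}G^*h(t)\,dt\Big\|\le C\|h\|_{L^2(0,1)} .
\end{gathered}
\end{equation}

\emph{Step 1: a linear operator with the right spectrum.} For $0\le t\le1$ the
operator $D-\kappa+tG^*\beta G$ is invertible on $\partial S$, by (H2), and
also for large $\kappa\in S$. So $\det\cF$ has $N$ zeros in $S$, all interior.

Let $\mathcal E$ be the space of rational $\cH$-valued functions $\rho$ that
vanish at infinity, have all their poles inside $S$, and are such that
$\cF\rho$ has no poles in $S$. By the local Smith form, the elements with a
single pole at $\mu$ form, with $0$, a space whose dimension is the order of
$\mu$ as a zero of $\det\cF$. Hence $\dim\mathcal E=N$. For
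$\rho\in\mathcal E$ put $\psi:=\lim_{\kappa\to\infty}\kappa\rho(\kappa)$. The
map $\rho\mapsto\kappa\rho-\psi$ acts on each of these spaces as $\mu$ plus a
nilpotent. So its eigenvalues are the zeros of $\det\cF$, with multiplicities.

Let $f$ be the sum of the principal parts of $\beta G\rho$. Then
\begin{equation}\label{cauchy}
f(\zeta)=\frac1{2\pi i}\int_{\partial S}
\frac{\beta(\kappa)G\rho(\kappa)}{\zeta-\kappa}\,d\kappa,\qquad\zeta\notin S .
\end{equation}
The Cauchy integral over a line is an $L^2$ contraction to any parallel line.
Thus $\|f\|_\partial\le2a\ve\|G\rho\|_\partial$. The rational function
$(D-\kappa)\rho+G^*f$ has no poles and tends to $-\psi$ at infinity, so
\begin{equation}\label{rho}
(\kappa-D)\rho=\psi+G^*f .
\end{equation}
By \eqref{smooth} and (H2),
$\|G\rho\|_\partial\le C\|\psi\|+\frac12\|G\rho\|_\partial$. Therefore
\begin{equation}\label{apriori}
\|G\rho\|_\partial\le C\|\psi\|,\qquad\|f\|_\partial\le C\ve\|\psi\| .
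\end{equation}
By \eqref{rho} and \eqref{apriori}, $\rho\mapsto\psi$ is injective. So it is an
isomorphism of $\mathcal E$ onto $\cH$. Let $Z$ be the operator in $\cH$ that
corresponds to $\rho\mapsto\kappa\rho-\psi$, and let $X\psi$ be the sum of the
residues of $\beta G\rho$. The coefficients of $\kappa^{-n-1}$ in the
expansions of $\rho$ and $f$ at infinity are $Z^n\psi$ and $XZ^n\psi$. With
\eqref{rho}, this gives
\[
\rho=(\kappa-Z)^{-1}\psi,\qquad f=X(\kappa-Z)^{-1}\psi,\qquad Z=D+G^*X .
\]
By \eqref{planch} and \eqref{apriori},
\begin{equation}\label{Xs}
\|Xe^{-itZ}\psi\|_{L^2(0,1)}\le C\ve\|\psi\| .
\end{equation}

\emph{Step 2: averaging.} Put
\[
Y(\sigma):=\int_0^\sigma e^{itD}G^*Xe^{-itZ}dt,\qquad
W:=\int_0^1e^{itD}e^{-itZ}dt .
\]
By \eqref{smooth} and \eqref{Xs}, $\|Y(\sigma)\|\le C\ve$ for
$0\le\sigma\le1$. Since $e^{itD}e^{-itZ}=1-iY(t)$, we get $\|W-1\|\le C\ve$ and
$\|e^{-itZ}\|\le2$ for $0\le t\le1$. Also $WZ-DW=Y(1)$. Hence
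\[
T:=WZW^{-1}=D+V,\qquad V=Y(1)W^{-1},\qquad\|V\|\le C\ve .
\]
In particular $(T-\zeta)^{-1}$ and $(Z-\zeta)^{-1}$ are $O(1/s)$.

\emph{Step 3: singular values.} We have
\[
V(T-\zeta)^{-1}W\psi=\int_0^1e^{it(D-r)}G^*h(t)\,dt,
\]
where $h(t):=Xe^{-it(Z-r)}(Z-\zeta)^{-1}\psi$. Since
$(Z-r)(Z-\zeta)^{-1}=O(1)$, \eqref{Xs} gives
$\|h'\|_{L^2(0,1)}\le C\ve\|\psi\|$. Next apply \eqref{cauchy} to the vector
$e^{-itZ}\psi$. By (H3), \eqref{apriori} and the Cauchy--Schwarz inequality,
for $0\le t\le1$,
\begin{align*}
\|(1-\Pi_n)h(t)\|&\le C\ve n^{-\alpha}\Big(\int_{\partial S}
\frac{(1+\ve|\kappa|)^{1/2}}{|\zeta-\kappa|^2}\,|d\kappa|\Big)^{1/2}\|\psi\|\\
&\le C\ve n^{-\alpha}(1+\ve|r|)^{1/4}\|\psi\| .
\end{align*}
Divide $(0,1)$ into $n$ equal intervals, and on each of them replace $h$ by the
mean of $\Pi_nh$. By Poincar\'e's inequality and \eqref{smooth}, this
approximates $V(T-\zeta)^{-1}W$ by an operator of rank at most $n^2$, with
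error at most $C\ve(1+\ve|r|)^{1/4}n^{-\alpha}$. This proves \eqref{sing}.
\end{proof}

We shall use Matsaev's inequality \cite[Chapter III, \S6]{GK}: if $U$ is a
strictly triangular matrix and $2\le p<\infty$, then
$\|\Re U\|_p\le Cp\|\Im U\|_p$ with an absolute constant. Let $B$ be any
matrix, and let $B_d$ be its diagonal part in an orthonormal basis that makes
it triangular. Taking the diagonal does not increase Schatten norms, so
\begin{equation}\label{mats}
\|\Im B_d\|_p\le\|\Im B\|_p,\qquad\|\Re B-\Re B_d\|_p\le Cp\|\Im B\|_p .
\end{equation}

\begin{theorem}\label{pair}
Let $\mu_1,\dots,\mu_N$ be the zeros of $\det\cF$ in $S$, ordered by
nondecreasing real part. Then
\begin{equation}\label{p1}
|\mu_j-d_j|\le C\ve\log(2+\ve|d_j|),\qquad1\le j\le N .
\end{equation}
Suppose also that each interval $[r,r+1]$ contains at most $a(1+|r|)^2$ of the
$d_j$. Then, for all $r\in\RE$ and $p\ge4$, with $C$ independent of $p$,
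\begin{equation}\label{p2}
\sum_{|d_j-r|\le1}\min\{1,|\mu_j-d_j|\}^p\le(Cp\ve)^p(1+|r|)^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{linear}, $|\Im\mu_j|\le\|V\|\le C\ve$, so only the real parts
need to be compared.

\emph{Proof of \eqref{p1}.} Fix $j$ and put $r:=\Re\mu_j$, $s:=2+\ve|r|$ and
\[
g(x):=\frac{s^2}2\sum_\pm\frac1{x-r\pm is}=\frac{s^2(x-r)}{s^2+(x-r)^2}.
\]
The resolvent identity and Lemma \ref{linear} give
\[
s_n\big(g(T)-g(D)\big)\le C\ve\min\{1,s^2n^{-\alpha/2}\}.
\]
Take $p:=4/\alpha+\log s$. Then
$\sum_n\min\{1,s^2n^{-\alpha/2}\}^p\le2s^{8/\alpha}\le C^p$, and therefore
$\|g(T)-g(D)\|_p\le C\ve$.

Let $E$ be the spectral subspace of $T$ for the eigenvalues with real part at
most $r$, so that $\dim E\ge j$. Let $T_E$ be the restriction of $T$ to $E$,
and let $D_E$ be the orthogonal compression of $D$ to $E$. Then
$\|T_E-D_E\|\le\|V\|$. The operator $\Im g(T_E)$ is the compression of
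$\Im(g(T)-g(D))$, so $\|\Im g(T_E)\|_p\le C\ve$. The eigenvalues of $g(T_E)$
have nonpositive real part. By \eqref{mats}, $\Re g(T_E)\le Cp\ve$. The
resolvent identity gives $\|g(T_E)-g(D_E)\|\le C\ve$, and so
$g(D_E)\le Cp\ve$.

Since $g(x)\ge(x-r)/2$ on $[r,r+s]$, the operator $D_E$ has no eigenvalue in
$(r+L,r+s]$, where $L:=C\ve\log s$. For small $\ve$ we have $L\le s/2$ and
$\|V\|<1/2$. Then no eigenvalue of $D_E+t(T_E-D_E)$, $0\le t\le1$, lies on the
line $\Re x=r+3s/4$. As $T_E$ has no eigenvalue to the right of this line,
neither has $D_E$. Hence $D_E\le r+L$, and the min-max principle gives
$d_j\le r+L$.

The same argument, applied to the eigenvalues with real part at least $r$,
gives $d_j\ge r-L$. Finally, $|d_j-r|\le s/2$ implies $s\le2(2+\ve|d_j|)$.
This proves \eqref{p1}.

\emph{Proof of \eqref{p2}.} Now let $r$ be arbitrary and
\[
g(x):=\arctan\frac{x-r}2=\frac12\int_2^\infty\sum_\pm\frac1{x-r\pm is}\,ds .
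\]
By the counting hypothesis, for $s\ge2$,
\[
\|(D-r\pm is)^{-1}\|_p^p\le s^{4-p}\sum_j|d_j-r+is|^{-4}
\le Cs^{3-p}(1+|r|)^2 .
\]
Hence
\[
\|g(T)-g(D)\|_p\le C\ve(1+|r|)^{2/p}\int_2^\infty s^{-2+3/p}\,ds
\le C\ve(1+|r|)^{2/p}.
\]
For $|\Im x|\le1/2$ one has $|\arg g'(x)|\le\pi/4$. Integrating along a
vertical segment gives $|\Re g(\mu_j)-g(\Re\mu_j)|\le|\Im g(\mu_j)|$. Now apply
\eqref{mats} to $g(T)$. It shows that $g(D)$ differs from a self-adjoint matrix
with eigenvalues $g(\Re\mu_j)$ by at most $Cp\ve(1+|r|)^{2/p}$ in the norm
$\|\cdot\|_p$. By Lidskii's inequality \cite[Chapter III]{Bh}, the $\ell^p$
distance between the ordered eigenvalues of two self-adjoint matrices is at
most the $\|\cdot\|_p$ norm of their difference. Since $g$ is increasing on
$\RE$,
\[
\sum_j|g(\Re\mu_j)-g(d_j)|^p\le(Cp\ve)^p(1+|r|)^2 .
\]
If $|d_j-r|\le1$, then $\min\{1,|x-d_j|\}\le C|g(x)-g(d_j)|$ for all real $x$.
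This gives \eqref{p2}.
\end{proof}

\section{Uniform localization and expansions}\label{S4}

Two algebraic facts connect $F$ with Section \ref{S3}. Let
$I\subset\mathbb N$ be finite, let $I^c:=\mathbb N\setminus I$, and let $P$ be
the orthogonal projection onto the span of the $e_j$ with $j\in I$.

First, consider an open set that avoids $\{\pm k_j:j\in I^c\}$ and on which
$\|\beta\|\,\|Q_{I^c}\|\le1/2$. There the block $(1-P)F(1-P)$ is invertible,
and its Schur complement is
\begin{equation}\label{schur}
P\big(A-\kappa^2+\kappa\,\gamma^*\hat\beta(\kappa)\gamma\big)P,\qquad
\hat\beta:=\beta(1+Q_{I^c}\beta)^{-1}.
\end{equation}
So the characteristic values of $F$ in that set are the zeros of the
determinant of \eqref{schur} on $\ran P$, with multiplicities.

Second, take weights $w_j\in[0,1]$ that vanish for $j\notin I$, and define
$\gamma_we_j:=w_j^{1/2}\gamma e_j$. Put
\begin{equation}\label{double}
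\begin{gathered}
\cH:=\ran P\oplus\ran P,\qquad D:=A^{1/2}\oplus(-A^{1/2}),\\
G(u,v):=\gamma_w(u+v)/\sqrt2 .
\end{gathered}
\end{equation}
Then (H1) holds by Lemma \ref{cluster}. By \eqref{pf},
$G(D-\kappa)^{-1}G^*=\kappa\gamma_w(A-\kappa^2)^{-1}\gamma_w^*$. Using
$\det(1+XY)=\det(1+YX)$ we find, for any bounded operator $B$ in $L^2(\Gamma)$,
\begin{equation}\label{dets}
\det(D-\kappa+G^*BG)
=(-1)^{\#I}\det P(A-\kappa^2+\kappa\,\gamma_w^*B\gamma_w)P .
\end{equation}
When $I=\{1,\dots,J\}$, we index the eigenvalues of $D$ and the zeros in Theorem
\ref{pair} by $0<|j|\le J$. Then $d_j=k_j$, and for small $\ve$ the bound
\eqref{p1} implies
\begin{equation}\label{half}
|\mu_j-k_j|\le|k_j|/2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\hfill\smallskip

Let $I:=\{j\geq1:\ve k_j\le K+4\theta\}=\{1,\dots,J\}$, so that
$J\le C\ve^{-3}$, and take $w_j=1$ on $I$. By \eqref{Qlog},
$\|Q_{I^c}\|\le C\log(1/\ve)$ near $\ve^{-1}\cZ$. So the resonances in
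$\ve^{-1}\cZ$ are the zeros of
\[
\Theta(\kappa):=\det\big(D-\kappa+G^*\hat\beta(\kappa)G\big).
\]
On that set, Lemma \ref{blemma} gives $\|\hat\beta\|\le C\ve$ and
$\|(1-\Pi_n)\hat\beta\|\le C\ve n^{-\alpha}$.

The function $\hat\beta$ is not defined on the whole strip $S$. We compose it
with a map of $S$ into $\ve^{-1}\cZ$ that is extremely close to the identity on
\[
S':=\{\kappa\in S:|\Re\kappa|\le(K+\theta)/\ve\}.
\]
Let $\varrho(x)$ be the multiple of $e^{-\cosh x}$ with integral $1$ over
$\RE$, let $r_*:=(K+2\theta)/\ve$, and define $\phi$ for $|\Im\kappa|<\pi/2$ by
\[
\phi(0)=0,\qquad\phi'(\kappa)=\int_{-r_*}^{r_*}\varrho(\kappa-x)\,dx .
\]
Then $\phi$ maps $\RE$ into $[-r_*,r_*]$ and $|\phi'|\le C$ on $S$. So
$\phi(S)\subset\ve^{-1}\cZ$ for small $\ve$. For $\kappa\in S$ we have
$\int_\RE\varrho(\kappa-x)\,dx=1$ and
$|\varrho(\kappa)|\le C\exp(-\cos(1)\cosh\Re\kappa)$. Hence
\begin{equation}\label{dexp}
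|\phi(\kappa)-\kappa|\le\exp(-e^{\theta/(2\ve)}),\qquad\kappa\in S'.
\end{equation}

By \eqref{group}, $G(D-\kappa)^{-1}G^*=Q_I(\kappa)$ is $O(\log(1/\ve))$ on all
of $\partial S$. Thus $\hat\beta\circ\phi$ satisfies (H2) and (H3) for small
$\ve$. Let $\widetilde\Theta$ be the corresponding determinant, and let
$T=D+V$ be given by Lemma \ref{linear}. By \eqref{p1}, the zeros of
$\widetilde\Theta$ in $S$ satisfy
\begin{equation}\label{mu}
|\mu_j-k_j|\le C\ve,\qquad0<|j|\le J .
\end{equation}

It remains to compare $\Theta$ with $\widetilde\Theta$. The quotient
$\widetilde\Theta(\kappa)/\det(T-\kappa)$ is holomorphic and has no zeros in
$S$, and it tends to $1$ at infinity. On $\partial S$, by (H2) and
$\|V\|\le1/2$,
\[
\Big|\frac{\widetilde\Theta(\kappa)}{\det(D-\kappa)}\Big|
\ge\Big(\frac34\Big)^{2J},\qquad
\Big|\frac{\det(T-\kappa)}{\det(D-\kappa)}\Big|\le\Big(\frac32\Big)^{2J}.
\]
By the minimum principle the quotient has modulus at least $2^{-2J}$ in $S$.
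Let $\mathcal U$ be the union of the open discs of radius $\ve^5$ centered at
the $\mu_j$. On $S\setminus\mathcal U$ we obtain
\[
|\widetilde\Theta|\ge(\ve^5/2)^{2J}\ge\exp(-\ve^{-4}).
\]
On $S'$ the two matrices have norm $O(1/\ve)$, and $\|G\|^2\le C/\ve$. So
\eqref{dexp} and Cauchy's estimate for $\hat\beta'$ give
\[
|\Theta-\widetilde\Theta|\le2J(C/\ve)^{2J}\exp(-e^{\theta/(2\ve)})
<\exp(-\ve^{-4}).
\]

The diameters of the discs add up to $4J\ve^5\le\ve$. So we can choose $x_0$
between $(K+\theta/2)/\ve$ and $(K+\theta)/\ve$ such that the line
$\Re\kappa=x_0$ misses $\overline{\mathcal U}$. By \eqref{mu}, the imaginary
axis and $\partial S$ miss it too. In the rectangle
$\{\kappa\in S:0\le\Re\kappa\le x_0\}$, the function $\Theta$ has no zeros
outside $\mathcal U$. By Rouch\'e's theorem it has as many zeros as
$\widetilde\Theta$ in each component of $\mathcal U$. The two sets of zeros in
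the rectangle can therefore be paired at distance at most $\ve$, and so their
ordered real parts differ by at most $\ve$.

By \eqref{mu}, the rectangle contains each $\mu_j$ with $0<\ve k_j\le K$, and
no $\mu_j$ with $j<0$. By Corollary \ref{local}, it contains every resonance of
\eqref{quad} with real part at most $x_0$, and these have imaginary part
$O(\ve)$. The theorem now follows from \eqref{mu}. \qed

\subsection{Proof of Theorem \ref{T2}}\hfill\smallskip

Differentiating $A-z^2+z\gamma^*b(z)\gamma=N_z^{-1}$ at $z=0$ gives
$\gamma^*b(0)\gamma=-AN_0'A$, where $N_0'u=\frac i{4\pi}\langle1,u\rangle1$.
Hence
\[
B_0:=\tfrac12P\gamma^*b(0)\gamma P
=-\frac{ik^4}{8\pi}\,\langle P1,\cdot\rangle P1 .
\]
This operator is normal, with eigenvalues $-ik^4\|P1\|^2/8\pi$ (once) and $0$
($m-1$ times). Lemmas \ref{cluster} and \ref{blemma} give $\|B_0\|\le C$, which
is the first claim.

Let $C_0$ be a large constant. If $\delta\le C_0\ve$, the expansions follow
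from Theorem \ref{T1}, because their correction terms are $O(\ve)$ and
$\ve\le C_0\ve^2/\delta$. So let $\delta>C_0\ve$ and take $I:=\{j:k_j=k\}$. On
the disc $|\kappa-k|\le\delta/2$, \eqref{Qlog} gives
$\|Q_{I^c}\|\le C\omega$ with $\omega:=\log(2+k)+\delta^{-1}$. So \eqref{schur}
applies. Dividing it by $k+\kappa$, we see that the resonances in the disc are
the zeros of $\det(k-\kappa+B(\kappa))$, where
\[
B(\kappa):=\frac\kappa{k+\kappa}\,P\gamma^*\hat\beta(\kappa)\gamma P=O(\ve).
\]
For $0\le t\le1$, all the zeros of
$\det(k-\kappa+tB(\kappa)+(1-t)\ve B_0)$ in the disc satisfy
$|\kappa-k|\le C\ve<\delta/2$. So there are exactly $m$ of them. For $t=1$ they
are the $\kappa_j(\ve)$ with $j\in I$, by Theorem \ref{T1}. For
$|\kappa-k|\le C\ve$ we have
\[
B(\kappa)=\frac\ve2P\gamma^*b(\ve k)\gamma P+O(\ve^2\omega)
=\ve B_0+O\big(\ve^2(k+\delta^{-1})\big).
\]
The first equality gives \eqref{exp2}. By the second, and since $B_0$ is
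normal, the zeros stay for all $t$ in the two closed discs of radius
$C\ve^2(k+\delta^{-1})$ centered at $k-i\ve k^4\|P1\|^2/8\pi$ and at $k$. If
these discs are disjoint, they contain $1$ and $m-1$ zeros, as they do at
$t=0$. If they meet, every zero is within three radii of both centers. \qed

\subsection{Proof of Theorem \ref{T3}}\hfill\smallskip

Part (i) is Corollary \ref{local}. For the other parts we truncate at a height
$r_*\ge1$ and let $r_*\to\infty$ with $\ve$ fixed. A sharp truncation would
spoil (H2), so we use \eqref{double} with
\[
I:=\{j\geq1:k_j<r_*\},\qquad w_j:=w(k_j),\qquad w(x):=\max\{0,1-x/r_*\}.
\]
Let $\kappa\in\partial S$ and $x:=|\Re\kappa|$. Apply \eqref{group} to
$G(D-\kappa)^{-1}G^*-w(x)Q(\kappa)$, whose coefficients are
$(w(k_j)-w(x))\kappa/(k_j^2-\kappa^2)$. They are all bounded by $1/r_*$. For
$k_j>4r_*$ they vanish if $x\ge r_*$, and they are $O(r_*/k_j^2)$ otherwise. So
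this difference is $O(1)$. By Lemma \ref{Qlemma},
$\|G(D-\kappa)^{-1}G^*\|\le C$ on $\partial S$. With Lemma \ref{blemma} and
\eqref{weyl}, all the hypotheses of Theorem \ref{pair} hold for
$\beta(\kappa)=\ve b(\ve\kappa)$, uniformly in $r_*$.

By \eqref{dets}, the resulting zeros $\mu_j(r_*)$, together with the points
$\pm k_j$ for $j\in I^c$, are the characteristic values in $S$ of
\[
F_{r_*}(\kappa):=A-\kappa^2+\kappa\,\gamma_w^*\beta(\kappa)\gamma_w .
\]
Since $\gamma A^{-1/2}$ is compact, $\gamma_wA^{-1/2}\to\gamma A^{-1/2}$ in
norm. Hence $F_{r_*}\to F$ in the norm of operators from $H^1(\Omega)$ to its
dual, locally uniformly in $\kappa$. By \eqref{half}, along a sequence
$r_*\to\infty$ each $\mu_j(r_*)$ has a limit $\mu_j$, and only a fixed finite
set of indices contributes to any bounded region. By the operator Rouch\'e
theorem \cite{GS}, the $\mu_j$ are exactly the characteristic values of $F$
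inside $S$, with multiplicities. They are ordered by real part, and
$\Re\mu_j$ has the sign of $j$.

By Corollary \ref{local}, $\Re\kappa_j(\ve)=\Re\mu_j$ for all $j\ge1$, and all
the imaginary parts are $O(\ve)$. So \eqref{p1} and \eqref{p2} hold with
$\kappa_j(\ve)$ and $k_j$ in place of $\mu_j$ and $d_j$. The first of these is
the logarithmic bound in (ii).

By \eqref{weyl} there is $\ell\ge1$ such that each interval $(r,r+\ell]$ with
$r\ge0$ contains at least $(1+r)^2$ of the $k_j$. By \eqref{p2} with $p=4$, at
most $C\ve^4(1+r)^2$ of these indices have $|\kappa_j(\ve)-k_j|\ge1$. For small
$\ve$, each such interval therefore contains a $k_j$ with
$|\kappa_j(\ve)-k_j|<1$. Both sequences $k_j$ and $\Re\kappa_j(\ve)$ are
nonnegative and nondecreasing. It follows that
$|\Re\kappa_j(\ve)-k_j|\le2\ell+1$ for every $j$. This completes (ii) and, with
\eqref{weyl}, gives (iv).

The minimum in \eqref{p2} can now be dropped, at the cost of changing $C$. By
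Chebyshev's inequality, the number in (iii) is at most $(Cp/t)^p(1+r)^2$. If
$t\ge4eC$, take $p=t/(eC)$. For smaller $t$, (iii) follows from \eqref{weyl}.
\qed

\subsection{Sharpness of the results}\label{sharp}\hfill\smallskip

\begin{remark}[The order $\ve$]
For the unit ball, the radial resonances solve $\cot\kappa=i\ve$. They are
$(n-\frac12)\pi-i\operatorname{artanh}\ve$, $n\in\mathbb Z$. So the bound
$C\ve$ in Theorem \ref{T1} and Theorem \ref{T3}(i) is attained at arbitrarily
high frequency.
\end{remark}

\begin{remark}[The depth $1/\ve$ and the pole-free strip]
Let $\Gamma$ be smooth and let $z_0$ be a pole of $\Lambda_z$ with
$\Im z_0<0$. Let $\mathcal D$ be a closed disc around $z_0$ in the open lower
half-plane, with no pole on its boundary. Then $\ve^{-1}\mathcal D$ contains a
resonance for all small $\ve$.

Indeed, otherwise $F^{-1}=M_\kappa(\ve)^{-1}N_{\ve\kappa}$ would be holomorphic
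there. So would be
\[
(1+\beta Q)^{-1}=(\Lambda^\Omega_\kappa+\Lambda_0)\gamma F^{-1}\gamma^*
:L^2(\Gamma)\to H^{-1/2}(\Gamma).
\]
By \eqref{diff} and Lemma \ref{Qlemma}, this operator is $1+O(\ve)$ in
$L^2(\Gamma)$ on the boundary of the disc. By the maximum principle for its
matrix elements, the same holds inside. Then $\beta Q$ is holomorphic in the
disc, and so is
$\Lambda_{\ve\kappa}-\Lambda_0=\beta Q(\Lambda_\kappa^\Omega+\Lambda_0)$ on
$H^1(\Gamma)$. This is a contradiction.

For the unit ball $z_0=-i$ is a pole, so the depth $c/\ve$ has the optimal
order. Moreover, Theorem \ref{T3}(i) fails for every $c>0$ if the poles of
$\Lambda_z$ in the open lower half-plane come arbitrarily close to the real
axis.
\end{remark}

\begin{remark}[Regularity of the boundary]
Theorem \ref{T1} fails for the disconnected open set
$\Omega=\{x:|x|\in U\}$, where
\[
U:=[0,\tfrac12)\cup\bigcup_{n\ge2}(1-2^{-n},\,1-2^{-n}+4^{-n}).
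\]
The radial resonant states are $v(|x|)/|x|$, where
\[
-v''=\kappa^2(\chi_U+\ve^2\chi_{U^c})v\ \text{ on }(0,1),\qquad v(0)=0,\qquad
v'(1)=i\ve\kappa v(1).
\]
For $\ve=0$ this problem has simple eigenvalues $\omega_n^2$, with
$\omega_n\ge(n-\frac12)\pi$, and real eigenfunctions $v_n$ normalized by
$\int_Uv_n^2=1$. By the implicit function theorem, a resonance issues from
$\omega_n$ with derivative $-\frac i2v_n(1)^2$ at $\ve=0$. So the conclusion of
Theorem \ref{T1} would force $v_n(1)$ to be bounded in $n$.

A continuous function that vanishes on $U$ also vanishes at $1$. Expanding in
the $v_n$, we therefore get for $\tau\geq1$
\[
\sum_n\frac{v_n(1)^2}{\omega_n^2+\tau^2}
=\sup_{v\in H^1(0,1),\ v(0)=0}
\frac{|v(1)|^2}{\int_0^1|v'|^2+\tau^2\int_U|v|^2}\,.
\]
If $v_n(1)$ were bounded, the left side would be $O(\tau^{-1})$. But
$|U\cap(1-h,1)|=O(h^2)$. The test function $v(x)=\max\{0,1-(1-x)/h\}$ with
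$h=\tau^{-2/3}$ then shows that the right side is at least $\tau^{-2/3}/C$.
This is a contradiction for large $\tau$.
\end{remark}

\end{document}
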